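\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\MN{\mathbf N}
\newcommand\ML{\mathbf L}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\MK{\mathbf K}
\newcommand\MR{\mathbf R}
\newcommand\MZL{\mathbf Z_{\mathbf L}}
\newcommand\MQL{\mathbf Q_{\mathbf L}}
\newcommand\sM{\mathfrak M}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\idz{\mathsf{I\Delta_0}}
\newcommand\ep{\varepsilon}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator\st{st}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
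\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title{Countable models of $\vtc$ are exponential integer parts:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Je\v r\'abek's theorem that each countable model of the bounded arithmetic $\vtc$ is an
exponential integer part of a real-closed exponential field satisfying $\exp(x)>x$. The exponential is obtained from
Cantor's theorem on countable dense orders by linear algebra over~$\Q$. The argument needs neither quantifier
elimination nor recursive saturation, and it avoids the formalization of the analytic exponential function in~$\vtc$ on
which the original proof rests.
\end{abstract}

\section{Introduction}

By a theorem of Shepherdson~\cite{sheph}, the integer parts (IP) of real-closed fields are the discretely ordered rings
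that satisfy open induction. Ressayre~\cite{ress} studied the corresponding notion for real-closed exponential fields
(RCEF), where the positive integers have to be closed under an exponential with $\exp(1)=2$ and $\exp(x)>x$. One might
expect such rings to satisfy a good deal of arithmetic. Je\v r\'abek~\cite{eip} showed that very little is enough: if
$\sM$ is a countable model of the weak theory $\vtc$, then its ring of integers~$\MZ$ is an exponential IP of a RCEF,
whose underlying field is the completion~$\MR$ of the fraction field of~$\MZ$. In the same theorem, he obtains an
isomorphism $f$ of the ordered group $\MZ$ onto the group $\MZL$ of logarithmically bounded integers such that
$2^{f(z)}>z$. We reprove both assertions (Theorem~\ref{thm:main}).

The proof in~\cite{eip} has three ingredients. The first is the analytic function $2^x$ on logarithmically bounded
reals, constructed in the fifty-page paper~\cite{anal}. The second is recursive saturation of the additive structure
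of~$\sM$, proved by quantifier elimination and by $\tc$ algorithms that evaluate formulas and find witnesses. The third
is a back-and-forth construction of~$f$ that maintains linear inequalities, congruences, and the growth condition for
all rational combinations of the elements chosen so far. As noted in~\cite[\S6]{eip}, the second ingredient can be
restricted to Presburger formulas, but this leaves the algorithms and the other two ingredients in place. The later
paper \cite[\S3]{teip} obtains the growth axiom for recursively saturated models by a similar back-and-forth argument.

Our starting point is that the congruences can be disposed of at the outset. If a logarithmic number $c>0$ is divisible
by all standard positive integers, then $\MZ$ is the direct sum of a divisible group and the convex subgroup generated
by~$c$. We let $f$ be the identity on the latter. The divisible summand has all its archimedean components isomorphic,
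so it suffices to specify $f$ on its archimedean classes, and these form a countable dense order. To get the growth
condition, we take a cofinal sequence $b_0,b_1,\dots$ of logarithmic numbers and send the class of $2^{b_n}$ to the
class of~$b_{n+1}$. The same lemma on divisible groups gives an exponential on the finite elements of the real closure
of~$\MZ$, which replaces~\cite{anal}. The only substantial results we import are that $\vtc$ has powering and that
$\MR$ is real-closed \cite{iopen,imul}. Both are also imported in~\cite{eip}.

The lemma on divisible groups is a case of a theorem of Brown~\cite{brown}; we include its one-paragraph proof. Its use
for constructing exponentials on countable fields is due to S.~Kuhlmann (see \cite[Thm.~1.44]{kuhl}), and the idea of
treating the growth axiom on the level of archimedean classes to F.-V. and S.~Kuhlmann~\cite{kk}. Carl, D'Aquino, and
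Kuhlmann~\cite{cdk} applied this theory to fields whose IP is a model of Peano arithmetic. What we add is a way to make
the construction respect a prescribed IP that has no total exponentiation of its own.

Section~\ref{sec:prelim} lists the facts about $\vtc$ that we need. Section~\ref{sec:exp} reduces the problem to finding
two isomorphisms of ordered groups, and Section~\ref{sec:groups} proves the lemma that yields both. They are constructed
in Sections \ref{sec:finite} and~\ref{sec:main}. After the main theorem, we show how to recover the recursive saturation
theorem of~\cite{eip} from classical results. Section~\ref{sec:concl} discusses other theories.

\section{Preliminaries}\label{sec:prelim}

Groups are abelian, orders are total, and isomorphisms of ordered groups preserve the order. The symbols $\N$, $\Z$,
$\Q$, $\RR$ denote the standard numbers. An \emph{integer part} of an ordered field~$F$ is a subring $Z$ with least
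positive element~$1$ such that each $x\in F$ satisfies $\fl x\le x<\fl x+1$ for some $\fl x\in Z$. A \emph{RCEF} is a
real-closed field $F$ with an isomorphism $\exp\colon\p{F,+,<}\to\p{F_{>0},\cdot,<}$ such that $\exp(1)=2$ and
$\exp(x)>x$ for all~$x$. An IP $Z$ of~$F$ is \emph{exponential} if $\exp[Z_{>0}]\subseteq Z_{>0}$.

A \emph{cut} of an ordered group is a partition into nonempty sets $A<B$ such that $A$ has no maximum and the
differences $b-a$ ($a\in A$, $b\in B$) are arbitrarily small. An ordered field $F$ is dense in its
\emph{completion}~$\hat F$, and $x\mapsto\p{F_{<x},F_{\ge x}}$ identifies $\hat F$ with the ordered set of cuts of
$\p{F,+,<}$; see~\cite{scott}. Any field between $F$ and~$\hat F$ has the same completion.

For the definition of $\vtc$, see~\cite{cn}. Given $\sM\vDash\vtc$, let $\MN$ be its semiring of binary numbers, $\MZ$
the discretely ordered ring $\MN\cup-\MN$, $\MQ$ the fraction field of~$\MZ$, and $\MR$ the completion of~$\MQ$. The
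unary numbers of~$\sM$ are identified with a subset $\ML\subseteq\MN$, the \emph{logarithmic numbers}. We put
$\MZL=\ML\cup-\ML$. We use only the following facts, from \cite{cn,iopen,imul}.
\begin{itemize}
\item[(V1)] $\ML$ is an initial segment of~$\MN$, closed under $+$ and~$\cdot$, and a model of~$\idz$.
\item[(V2)] There is a powering function $a^n$ ($a\in\MN$, $n\in\ML$) with $a^0=1$ and $a^{n+1}=a^na$. Induction
over~$\ML$ holds for open formulas in $+$, $\cdot$, $<$, and powering, with parameters from~$\MN$. (This is a case of
$\tc$-induction. It gives the usual laws of powers, and $2^n>n$.) Each $a\in\MN_{>0}$ satisfies $2^n\le a<2^{n+1}$ for
some $n\in\ML$.
\item[(V3)] $\MR$ is real-closed, and $\MZ$ is its IP.
\end{itemize}
Writing $2^{-n}=1/2^n$, it follows that the intervals $[2^n,2^{n+1})$, $n\in\MZL$, partition~$\MR_{>0}$. Also, if $\sM$
is nonstandard, then so is~$\ML$.

Let $\MK\subseteq\MR$ be the real closure of~$\MQ$. It has IP~$\MZ$ and completion~$\MR$, and it is countable if $\sM$
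is. We denote its ring of finite elements and the group of positive units of this ring by
\[O=\{x\in\MK:\exists m\in\N\ \abs x\le m\},\qquad U=\{x\in O:x>0,\ x^{-1}\in O\}.\]
The standard part map $\st\colon O\to\RR$ is a nondecreasing ring homomorphism. Its image is a subfield
$k\subseteq\RR$, and $\st[U]=k_{>0}$.

\section{Exponentials on the reals of a model}\label{sec:exp}

Since $\MK=\MZ+O$, an exponential can be specified separately on integers and on finite elements. The formula that
combines the two parts is taken from the proof of \cite[Thm.~3.2]{teip}.

\begin{Lem}\label{lem:glue}
Let $\sM\vDash\vtc$, and suppose that there are isomorphisms
\[f\colon\p{\MZ,+,<}\to\p{\MZL,+,<},\qquad e\colon\p{O,+,<}\to\p{U,\cdot,<}\]
such that $2^{f(z)}>z$ for all $z\in\MN$, and $e(1)=2$. Then $\MK$ and $\MR$ expand to RCEF with exponential IP~$\MZ$.
\end{Lem}
\begin{proof}
Put
\[\exp(z+r)=2^{f(z)}e(r),\qquad z\in\MZ,\ r\in O.\]
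As $f(1)=1$, we have $2^{f(m)}=2^m=e(m)$ for $m\in\MZ\cap O=\Z$. Thus $\exp$ is a well-defined homomorphism
$\MK\to\MK_{>0}$. It maps each interval $[z,z+1)$ of~$\MK$ increasingly onto $[2^{f(z)},2^{f(z)+1})$, hence it is an
isomorphism of ordered groups.

Consequently, $\exp$ matches the cuts of $\p{\MK,+,<}$ with those of $\p{\MK_{>0},\cdot,<}$. The former correspond to
elements of~$\MR$, and the latter to elements of~$\MR_{>0}$. Indeed, if $A<B$ is a partition of~$\MK_{>0}$ with
$a_0\in A$ and $b_0\in B$, then
\[a_0(b/a-1)\le b-a\le b_0(b/a-1)\qquad(a_0\le a\in A,\ b\in B),\]
so $b/a$ gets arbitrarily close to~$1$ iff $b-a$ gets arbitrarily close to~$0$. Thus $\exp$ extends to an order
isomorphism $\MR\to\MR_{>0}$. Being continuous, the extension is a homomorphism by the density of~$\MK$.

Finally, $\exp(z)=2^{f(z)}\in\MN$ for $z\in\MN$, and $\exp(x)\ge2^{f(\fl x)}\ge\fl x+1>x$ for $x\ge0$. For $x<0$, the
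inequality $\exp(x)>x$ is trivial.
\end{proof}

\section{Countable divisible groups}\label{sec:groups}

We will find $f$ and $e$ by comparing the orders of magnitude in their domains and ranges.

\begin{Def}
In an ordered group~$G$, write $x\preceq y$ if $\abs x\le m\abs y$ for some $m\in\N$, and $x\prec y$ if
$m\abs x<\abs y$ for all $m\in\N$. The (archimedean) \emph{class} of $a\ne0$ is $[a]=\{x:x\preceq a\preceq x\}$. The
classes form a set $[G]$, totally ordered by~$\preceq$. The \emph{component} of~$G$ at $[a]$ is the ordered group
$G_{\preceq a}/G_{\prec a}$, where $G_{\preceq a}=\{x:x\preceq a\}$ and $G_{\prec a}=\{x:x\prec a\}$.

Let $k$ be a nonzero subgroup of~$\RR$. We say that $G$ has \emph{type~$k$} if it is countable and divisible, and all
its components are isomorphic to~$k$.
\end{Def}

For a subgroup $H\subseteq G$, we regard $[H]$ as a subset of~$[G]$. Convex subgroups of groups of type~$k$ have
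type~$k$. If $x\prec y$, then $x+y$ has the class and sign of~$y$. In particular, elements of distinct classes are
linearly independent. To show that the component at~$[a]$ is isomorphic to~$k$, it is enough to find a nondecreasing
homomorphism of $G_{\preceq a}$ onto~$k$: its kernel is a proper convex subgroup, and includes $G_{\prec a}$ as $k$ is
archimedean, hence it equals~$G_{\prec a}$.

\begin{Exm}\label{exm:K}
Let $\sM\vDash\vtc$ be countable, and $k=\st[O]$. The additive group of $\MK$ has type~$k$, since for $a>0$, the map
$x\mapsto\st(x/a)$ takes $\MK_{\preceq a}=aO$ onto~$k$. The order $[\MK]$ is dense, since $a\prec b$ implies
$a\prec\sqrt{ab}\prec b$ for $a,b>0$.
\end{Exm}

\begin{Lem}[Brown~\cite{brown}]\label{lem:lift}
If $G$ and $H$ have type~$k$, then for every order isomorphism $\varphi\colon[G]\to[H]$, there is an isomorphism
$g\colon G\to H$ such that $[g(x)]=\varphi([x])$ for all $x\ne0$.
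\end{Lem}
\begin{proof}
Let $x_0,x_1,\dots$ be a (finite or infinite) basis of $G$ over~$\Q$, and $V_i$ the span of $\{x_j:j<i\}$. The coset
$x_i+V_i$ omits~$0$ and lies in a finite-dimensional space, so it meets only finitely many classes. Choose
$y_i\in x_i+V_i$ of the least class. The $y_i$ again form a basis, thus $G=\bigoplus_{\gamma\in[G]}G_\gamma$, where
$G_\gamma$ is the span of the $y_i$ of class~$\gamma$. Every nonzero $w\in G_\gamma$ has class~$\gamma$: clearly
$[w]\le\gamma$, and if $y_i$ is the last basis vector occurring in~$w$, then a nonzero rational multiple of~$w$ lies in
$x_i+V_i$, whence $[w]\ge[y_i]=\gamma$. It follows that each nonzero element of $\bigoplus_\gamma G_\gamma$ has the
class and sign of its nonzero summand of greatest index. In particular, $G_{\preceq a}=G_{[a]}\oplus G_{\prec a}$, so
each $G_\gamma$ is isomorphic to~$k$ as an ordered group. Decompose $H$ in the same way, and let $g$ be the direct sum
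of isomorphisms $G_\gamma\to H_{\varphi(\gamma)}$.
\end{proof}

\section{Exponentiation of finite elements}\label{sec:finite}

Fix a countable nonstandard $\sM\vDash\vtc$, and let $k=\st[O]$. In order to apply Lemma~\ref{lem:lift} to $O$ and~$U$,
we have to identify the top component of~$U$, which is the multiplicative group~$k_{>0}$.

\begin{Lem}\label{lem:log}
The standard function $\log_2$ maps $k_{>0}$ onto~$k$.
\end{Lem}
\begin{proof}
Fix a nonstandard $n\in\ML$. For $a,i\in\ML$ such that $n\le a\le2n$ and $i\le n$, we have
\begin{equation}\label{eq:log}
a^n\le2^in^n\implies\log_2\st(a/n)\le\st(i/n).
\end{equation}
Otherwise, $\st(i/n)<p/q<\log_2\st(a/n)$ for some $p,q\in\N_{>0}$. Then $iq<pn$ and $2^pn^q<a^q$, which gives
$(2^in^n)^q<(2^pn^q)^n<(a^n)^q$, contradicting the premise. Symmetrically, \eqref{eq:log} holds with both inequalities
reversed.

By induction~(V2), for each $a\in[n,2n)$ there is $i<n$ such that $2^in^n\le a^n<2^{i+1}n^n$, and for each $i<n$ there
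is $a\in[n,2n)$ such that $a^n\le2^in^n<(a+1)^n$. Since $\st(1/n)=0$, the two forms of~\eqref{eq:log} give in either
case
\[\log_2\st(a/n)=\st(i/n).\]
Now, $\st(x)=\st(\fl{nx}/n)$ for all $x\in O$. Thus every element of $k\cap[1,2)$ is $\st(a/n)$ for some $a\in[n,2n)$,
and every element of $k\cap[0,1)$ is $\st(i/n)$ for some $i<n$. Hence $\log_2$ maps the first set onto the second, and
the result follows on multiplying by standard powers of~$2$.
\end{proof}

The rest of the construction of~$e$ follows \cite[Ch.~1]{kuhl}.

\begin{Lem}\label{lem:e}
There is an isomorphism $e\colon\p{O,+,<}\to\p{U,\cdot,<}$ such that $e(1)=2$.
\end{Lem}
\begin{proof}
The group $O$ is convex in~$\MK$, so it has type~$k$. The group $U$ is divisible as $\MK$ is real-closed. Its greatest
class is~$[2]$, and $\log_2\circ\st$ is a nondecreasing homomorphism of $U$ onto~$k$ by Lemma~\ref{lem:log}. The other
classes of~$U$ are $[1+\ep]$ for infinitesimal $\ep>0$. Since $\st\bigl(((1+\ep)^m-1)/\ep\bigr)=m$ for $m\in\Z$, we have
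\[U_{\preceq1+\ep}=1+\ep O,\]
and $1+\ep x\mapsto\st(x)$ is a nondecreasing homomorphism of this group onto~$k$. Thus $U$ has type~$k$. The displayed
equality also shows that $[\ep]\mapsto[1+\ep]$, $[1]\mapsto[2]$ defines an order isomorphism $[O]\to[U]$.

Let $g\colon O\to U$ be given by Lemma~\ref{lem:lift}. Then $t=g^{-1}(2)$ is positive and has class~$[1]$, hence
$tO=O$. Put $e(x)=g(tx)$.
\end{proof}

\section{Additive reducts of models of $\vtc$}\label{sec:main}

We keep $\sM$ and $k$ as in the previous section. For a nonstandard $n\in\ML$, the bounded formula
\[\exists c\le n\:\bigl(c>0\land\forall m<t\ (m+1)\mid c\bigr)\]
holds for all standard~$t$, hence for some nonstandard~$t$ by induction in~$\ML$. We can thus fix $c\in\ML_{>0}$
divisible by every $m\in\N_{>0}$. The next lemma confines the failure of divisibility in~$\MZ$ to any convex subgroup
that contains~$c$.

\begin{Lem}\label{lem:split}
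Let $C$ be a convex subgroup of~$\MZ$ containing~$c$. Then $\MZ=G\oplus C$, ordered lexicographically, for a subgroup
$G$ of type~$k$ such that $[G]=\{[x]:x\in\MK,\ x>C\}$.
\end{Lem}
\begin{proof}
The group $D=\bigcap_{m\in\N_{>0}}m\MZ$ is a $\Q$-linear space that includes $c\MZ$. Division with remainder by~$c$ gives
$\MZ=D+C$. By convexity, $D\cap C$ is a subspace of~$D$. Let $G$ be a complement of this subspace, so that
$\MZ=G\oplus C$. Positive elements of~$G$ lie above~$C$, hence the order is lexicographic.

If $x\in\MK$ and $x>C$, write $\fl x=u+v$ with $u\in G$ and $v\in C$. Then $\abs{x-u}\le\abs v+1\in C$, so $x-u\prec x$.
This shows that $G$ has the same classes and components as $\MK$ above~$C$, and we conclude by Example~\ref{exm:K}.
\end{proof}

\begin{Thm}[Je\v r\'abek {\cite[Thm.~6.4]{eip}}]\label{thm:main}
For every countable $\sM\vDash\vtc$, there is an isomorphism $f\colon\p{\MZ,+,0,1,<}\to\p{\MZL,+,0,1,<}$ with
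$2^{f(z)}>z$ for all $z\in\MN$, and $\MR$ expands to a RCEF with exponential IP~$\MZ$.
\end{Thm}
\begin{proof}
If $\sM$ is standard, take the identity and the usual $2^x$ on~$\RR$. Otherwise, it suffices to construct~$f$, by Lemmas
\ref{lem:glue} and~\ref{lem:e}.

Apply Lemma~\ref{lem:split} to $C=\MZ_{\preceq c}$, and put $H=G\cap\MZL$. Since $C\subseteq\MZL$, we have
lexicographic sums
\[\MZ=G\oplus C,\qquad\MZL=H\oplus C.\]
The group $H$ is convex in~$G$, so both have type~$k$.

As $\ML$ is countable and closed under multiplication by~$c$, it has a cofinal sequence $c=b_0\prec b_1\prec\cdots$. Put
\[a_0=c,\qquad a_{n+1}=2^{b_n}\quad(n\in\N).\]
This sequence is cofinal in~$\MN$ by~(V2). Moreover, $a_0\prec a_1\prec\cdots$, because $a_1=(2^{c/2})^2>c^2/4$, and
$a_{n+2}/a_{n+1}=2^{b_{n+1}-b_n}$ is infinite. Thus $[G]$ and $[H]$ are partitioned, respectively, into the successive
intervals
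\[I_n=\{\gamma\in[\MK]:[a_n]<\gamma\le[a_{n+1}]\},\qquad J_n=\{\gamma\in[\MK]:[b_n]<\gamma\le[b_{n+1}]\}.\]
Each of these is a countable dense order with a greatest element and no least element. By Cantor's theorem, there is an
order isomorphism $[G]\to[H]$ that maps each $I_n$ onto~$J_n$. Lift it to $g\colon G\to H$ by Lemma~\ref{lem:lift}, and
define an isomorphism $f\colon\MZ\to\MZL$ by
\[f(u+v)=g(u)+v,\qquad u\in G,\ v\in C.\]

Let $z\in\MN$. If $z\in C$, then $2^{f(z)}=2^z>z$. Otherwise, $[z]\in I_n$ and $[f(z)]\in J_n$ for some~$n$. Then
$z\preceq a_{n+1}$ and $f(z)>2b_n$, hence
\[2^{f(z)}>2^{2b_n}=a_{n+1}^2>z.\qedhere\]
\end{proof}

Notice that the proof makes the countable field $\MK$ a RCEF with exponential IP~$\MZ$ as well.

Although it was not needed above, the recursive saturation theorem of~\cite{eip} also follows from our lemmas if we
admit two classical results. First, the ordered additive reduct of a nonstandard model of $\idz$ is recursively
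saturated \cite{cmw,wilmers}. Second, if a countable recursively saturated structure expands to a model of a recursive
theory in a finite language, then it expands to a recursively saturated model of this theory (chronic resplendence; see
\cite[Ch.~15]{kaye}). Let $\MQL$ be the convex hull of $\MZL$ in~$\MQ$.

\begin{Cor}[Je\v r\'abek {\cite[Thm.~6.1]{eip}}]\label{cor:sat}
For every nonstandard $\sM\vDash\vtc$, the structure $\p{\MQ,\MZ,\MQL,+,0,1,<}$ is recursively saturated.
\end{Cor}
\begin{proof}
The parameters of a recursive type lie in a countable nonstandard elementary submodel, so we may assume that $\sM$ is
countable. The ordered group $\MZL$ is recursively saturated, as $\ML\vDash\idz$. Consider the recursive theory saying
that new symbols define a model of $\vtc$, which agrees with $\sM$ on whether $\ML=\MN$, together with an isomorphism of
its logarithmically bounded integers to the underlying group. Using a copy of~$\sM$, we can expand $\MZL$ to a model of
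this theory. Chronic resplendence thus gives a countable recursively saturated $\sM'\vDash\vtc$ and an isomorphism
$h\colon\MZL\to\MZL'$, where primes refer to~$\sM'$. The components of $\MZL$ at infinite elements are those of~$\MK$,
hence $k\simeq k'$ as ordered groups.

Write $\MZ=G\oplus\MZL$ and $\MZ'=G'\oplus\MZL'$ by Lemma~\ref{lem:split}. Since $x>\ML$ implies $x/c>\ML$ and
$x/c\prec x\prec cx$, the orders $[G]$ and $[G']$ are both empty or both dense without endpoints. By Cantor's theorem
and Lemma~\ref{lem:lift}, $h$ extends to an isomorphism $\MZ\to\MZ'$.

By density, $\MQ\cap O$ has the same classes and components as~$O$. Thus it has type~$k$, and its classes form a dense
order with a greatest element and no least element. The same holds in~$\sM'$, so there is an isomorphism
$j\colon\MQ\cap O\to\MQ'\cap O'$. Rescaling as in Lemma~\ref{lem:e}, we get $j(1)=1$. Then $z+r\mapsto h(z)+j(r)$ is a
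well-defined homomorphism that maps each $[z,z+1)$ increasingly onto $[h(z),h(z)+1)$. It is therefore an isomorphism of
our structure to $\p{\MQ',\MZ',\MQL',+,0,1,<}$, which is recursively saturated as it is interpretable in~$\sM'$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

The proof of Theorem~\ref{thm:main} uses little that is specific to~$\vtc$. Je\v r\'abek \cite[Question~7.2]{eip} asked
whether countable models of $\mathsf{IE_1}$, or at least of~$\idz$, are exponential IP of RCEF, provided that no set of
the form $\{a^m:m\in\N\}$ is cofinal. For $\idz$, our argument gives a positive answer.

\begin{Rem}
Let $\MN$ be such a model of~$\idz$, and let $\ML$ be the set of $n$ for which $2^n$ exists (see \cite[\S V.3]{hp}).
Then (V3) follows from Shepherdson's theorem, $\ML$ is an initial segment closed under addition, and every positive
integer lies in some $[2^n,2^{n+1})$. The number~$c$ is obtained by induction in~$\MN$. Although $\ML$ need not be closed
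under multiplication, no set $\N b$ is cofinal in it, which is all we need to choose the sequence~$b_n$. Powers with
bases other than~$2$ and nonstandard exponents occur only in Lemma~\ref{lem:log}. If we take there
$n=\fl{\sqrt c}$, all the powers involved exist below $2^{n^2}$, and the inductions are~$\Delta_0$. The rest of the
proof is unchanged.
\end{Rem}

For $\mathsf{IE_1}$, we do not have a partial exponentiation function to start from, and we leave this part of the
problem open.

\begin{Que}[\cite{eip}]
Let $\MN\vDash\mathsf{IE_1}$ be countable, with no cofinal set of the form $\{a^m:m\in\N\}$. Must its ring of integers
be an exponential IP of a RCEF?
\end{Que}

\end{document}
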